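\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spd}{\sigma_{\rm disc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\BigO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues of Dirac operators via a Wronskian]{Eigenvalues of one-dimensional non-self-adjoint Dirac operators via a Wronskian}
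\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Cuenin and Siegl on weakly coupled eigenvalues of one-dimensional Dirac operators with non-symmetric matrix potentials. In suitable variables, the Wronskian of the two decaying solutions is continuous up to zero coupling, where it is explicit, and Hurwitz's theorem applies. The same Wronskian yields a single Lieb-Thirring type inequality which implies both the massive and the massless inequality of these authors.
\end{abstract}

\maketitle

\section{Introduction}

Complex eigenvalues of perturbed Dirac operators have been studied from several points of view, among them spectral enclosures \cite{CLT}, eigenvalue sums \cite{Cuenin,CS,Dubuisson} and weak coupling \cite{AGV,CS}. This paper is concerned with the operator on the real line and with the two main theorems of Cuenin and Siegl \cite{CS}. The first gives the existence and asymptotics of eigenvalues emerging from the thresholds under a small non-symmetric perturbation. The second consists of Lieb-Thirring type inequalities.

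We give simpler proofs of both, under the original assumptions. The weak coupling result \cite[Thm.~2.2]{CS} is Theorem~\ref{thm:weak} below. The inequalities of \cite[Thm.~2.4]{CS} are recovered in Corollary~\ref{cor:CS} from a stronger estimate (Theorem~\ref{thm:LT}).

The proof of the weak coupling theorem in \cite{CS} follows the method of Simon \cite{Simon} and Klaus \cite{Klaus}. One factorizes the potential, invokes the Birman-Schwinger principle, splits off a singular part of finite rank, estimates the remainder at the threshold, inverts it, and applies Rouch\'e's theorem to the resulting finite-dimensional problem. The same scheme gives the next term of the expansion under a moment condition in \cite{AGV}, and it is used for Schr\"odinger operators with complex potentials in \cite{BHSW}. A min-max proof for a class of bounded Hermitian potentials can also be found in \cite{AGV}.

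Here we work directly with the differential equation. A rescaling of the two spinor components turns the eigenvalue problem into a system whose coefficients stay regular as the coupling tends to zero. At zero coupling the system is nilpotent and is solved by one integration. There is thus no singular part to isolate and no remainder to estimate; only successive approximations and Hurwitz's theorem are needed. For the eigenvalue sums, the Wronskian replaces the regularized determinant of \cite{CS}. Its growth at the thresholds is milder, and the classical Blaschke inequality suffices. Schatten class estimates, Koebe's distortion theorem and the theorem of Borichev, Golinskii and Kupin \cite{BGK} are not used, and all masses $m\geq0$ are treated at once.

The tools themselves are classical. The decaying solutions are the Jost solutions, see e.g.\ \cite{IK} for Dirac operators. Their Wronskian is also known as the Evans function and is a standard means of following eigenvalues near the edge of the essential spectrum, see \cite{KS}. Closest to our treatment of eigenvalue sums is the work of Golinskii and Stepanenko \cite{GS}, who combine bounds on the Jost function of a half-line Schr\"odinger operator with \cite{BGK} and with Jensen's formula. Integrating a family of eigenvalue bounds over an auxiliary parameter is a familiar device, see e.g.\ \cite{DHK}.

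As in \cite{CS}, potentials are integrable and square-integrable. We rely on no result of the papers quoted above. The method is one-dimensional, and we do not address the applications in \cite[Sec.~3]{CS}, which include waveguides.

In Section~\ref{sec:1D} we first construct the Wronskian. We then derive the weak coupling asymptotics (Subsection~\ref{subsec:wc}) and the Lieb-Thirring inequalities (Subsection~\ref{subsec:LT}).

\section{One dimensional Dirac operator}
\label{sec:1D}

Let $m\geq0$ and let
\begin{equation}\label{H.def}
H=-\ii\sigma_1\partial_x+m\sigma_3=\begin{pmatrix}m&-\ii\partial_x\\-\ii\partial_x&-m\end{pmatrix}
\end{equation}
act in $L^2(\R;\C^2)$ with domain $H^1(\R;\C^2)$; here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Then $\sigma(H)=(-\infty,-m]\cup[m,\infty)$. The potential satisfies
\begin{equation}\label{V.def}
V:\R\to\C^{2\times2},\qquad \|V\|\in L^1(\R)\cap L^2(\R),
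\end{equation}
where $\|\cdot\|$ is the operator norm in $\C^2$. We write $\|V\|_p$ for the $L^p$ norm of $\|V\|$. Functions in $H^1$ are bounded, so $H+V$ is defined on the domain of $H$.

For $z\in\rho(H)$, that is for $m^2-z^2\notin(-\infty,0]$, set
\begin{equation}\label{kappa.def}
\kappa:=(m^2-z^2)^{\frac12},\quad \Re\kappa>0,\qquad s:=\frac{m+z}{\kappa}=\frac{\kappa}{m-z},\qquad S:=\diag(s,-\ii).
\end{equation}
Multiplying out the matrices gives
\begin{equation}\label{conj}
(H+V-z)S\phi=-\ii\sigma_1S\big(\phi'-(\kappa\sigma_1+W_z)\phi\big),
\end{equation}
where
\begin{equation}\label{W.def}
W_z:=-\ii S^{-1}\sigma_1VS=\begin{pmatrix}-\ii V_{21}&-s^{-1}V_{22}\\ sV_{11}&-\ii V_{12}\end{pmatrix}.
\end{equation}
We therefore study the system
\begin{equation}\label{ODE}
\phi'=(\kappa\sigma_1+W)\phi
\end{equation}
for an arbitrary integrable matrix function $W$ and any $\kappa$ with $\Re\kappa\geq0$. It is essential that $\kappa=0$ is allowed.

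The vectors $\chi_\pm:=2^{-\frac12}(1,\mp1)^{T}$ are orthonormal and satisfy $(\sigma_1\pm1)\chi_\pm=0$. Define $f_{\pm,0}:=\chi_\pm$ and
\begin{equation}\label{iter}
f_{\pm,n+1}(x):=\int_{\pm\infty}^x e^{\kappa(\sigma_1\pm1)(x-y)}W(y)f_{\pm,n}(y)\,\dd y .
\end{equation}
On the domain of integration, the exponential is a normal matrix with eigenvalues $1$ and $e^{-2\kappa|x-y|}$, so its norm is $1$. By induction,
\begin{equation}\label{iter.est}
|f_{\pm,n}(x)|\leq\frac1{n!}\Big|\int_{\pm\infty}^x\|W(y)\|\,\dd y\Big|^n .
\end{equation}
Hence the series $f_\pm:=\sum_{n\geq0}f_{\pm,n}$ converge uniformly, $f_\pm$ are bounded, and $f_\pm(x)\to\chi_\pm$ as $x\to\pm\infty$. Summing \eqref{iter} and differentiating gives $f_\pm'=(\kappa(\sigma_1\pm1)+W)f_\pm$. Thus $\phi_\pm(x):=e^{\mp\kappa x}f_\pm(x)$ are non-trivial solutions of \eqref{ODE}. Their Wronskian at the origin is
\begin{equation}\label{D.def}
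D(\kappa,W):=\det\big(f_+(0),f_-(0)\big).
\end{equation}

\begin{lemma}\label{lem:D}
Let $V$ be as in \eqref{V.def} and $D$ as in \eqref{D.def}.
\begin{enumerate}[\upshape i)]
\item $D(\kappa,0)=1$ and $|D(\kappa,W)|\leq e^{\|W\|_1}$.
\item Let $\kappa$ and $W(x)$ depend continuously (holomorphically) on a parameter, with $\|W(x)\|\leq C\|V(x)\|$ locally uniformly in the parameter. Then $D(\kappa,W)$ is continuous (holomorphic) in the parameter.
\item If $\Re\kappa>0$ and $D(\kappa,W)=0$, then $\phi_+$ decays exponentially at both $\pm\infty$. In particular, if $z\in\rho(H)$ and $D(\kappa(z),W_z)=0$, then $z$ is an eigenvalue of $H+V$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We have $\det(\chi_+,\chi_-)=1$, and $|D|\leq|f_+(0)|\,|f_-(0)|\leq e^{\|W\|_1}$ by \eqref{iter.est}.

ii) By dominated convergence, each $f_{\pm,n}$ is continuous (holomorphic) in the parameter. By \eqref{iter.est}, the series converge locally uniformly in it.

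iii) If $D=0$, then $\phi_+$ is a multiple of $\phi_-$, so $|\phi_+(x)|\leq Ce^{-\Re\kappa|x|}$. For $W=W_z$, equation \eqref{ODE} and $\|V\|\in L^2$ give $\phi_+\in H^1$. By \eqref{conj}, $S\phi_+$ is an eigenfunction.
\end{proof}

\subsection{Weakly coupled eigenvalues}
\label{subsec:wc}

Near the threshold $m$ the number $s$ is large. For the potential $\eps V$ we take $s$ of order $1/\eps$, so that only the lower left entry of \eqref{W.def} survives as $\eps\to0+$.

\begin{theorem}[{\cite[Thm.~2.2]{CS}}]\label{thm:weak}
Let $m>0$, let $V$ satisfy \eqref{V.def} and put $U:=\int_\R V(x)\,\dd x$. If $\Re U_{11}<0$, then $H+\eps V$ has, for every sufficiently small $\eps>0$, an eigenvalue
\begin{equation}\label{z+.exp}
z_+(\eps)=m-\frac m2U_{11}^2\eps^2+o(\eps^2),\qquad\eps\to0+.
\end{equation}
If $\Re U_{22}>0$, then $H+\eps V$ has, for every sufficiently small $\eps>0$, an eigenvalue
\begin{equation}\label{z-.exp}
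z_-(\eps)=-m+\frac m2U_{22}^2\eps^2+o(\eps^2),\qquad\eps\to0+.
\end{equation}
\end{theorem}

\begin{proof}
For $\eps\geq0$ and $\Re t>0$ set
\begin{equation}\label{param}
z:=m\,\frac{1-\eps^2t^2}{1+\eps^2t^2},\qquad
\kappa:=\frac{2m\eps t}{1+\eps^2t^2},\qquad
W:=\begin{pmatrix}-\ii\eps V_{21}&-\eps^2tV_{22}\\ t^{-1}V_{11}&-\ii\eps V_{12}\end{pmatrix},
\end{equation}
and $\Phi_\eps(t):=D(\kappa,W)$. If $\eps>0$, then $\kappa=2m/(\eps t+(\eps t)^{-1})$ has positive real part, $\kappa^2=m^2-z^2$ and $s=(\eps t)^{-1}$. So $W$ is the matrix \eqref{W.def} for the potential $\eps V$. By Lemma~\ref{lem:D}~iii), every zero $t$ of $\Phi_\eps$ gives an eigenvalue $z$ of $H+\eps V$.

By Lemma~\ref{lem:D}~ii), $\Phi_\eps(t)$ is holomorphic in $t$ and jointly continuous in $(\eps,t)$, including at $\eps=0$. Hence $\Phi_\eps\to\Phi_0$ locally uniformly. At $\eps=0$ we have $\kappa=0$ and $W(x)W(y)=0$, so the iteration \eqref{iter} stops after one step:
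\[
f_\pm(0)=\frac1{\sqrt2}\Big(1,\ \mp1+\frac1t\int_{\pm\infty}^0V_{11}(y)\,\dd y\Big)^{T},\qquad
\Phi_0(t)=1+\frac{U_{11}}{2t}.
\]
If $\Re U_{11}<0$, the zero $-U_{11}/2$ of $\Phi_0$ lies in the half-plane $\Re t>0$. By Hurwitz's theorem, $\Phi_\eps$ has a zero $t(\eps)=-U_{11}/2+o(1)$ for all small $\eps>0$. The corresponding eigenvalue is $z=m-2m\eps^2t(\eps)^2+\BigO(\eps^4)$, which is \eqref{z+.exp}.

Finally, $-\sigma_2(H+\eps V)\sigma_2=H+\eps\widetilde V$, where $\widetilde V:=-\sigma_2V\sigma_2$ has $\widetilde V_{11}=-V_{22}$. Thus \eqref{z-.exp} follows from \eqref{z+.exp} applied to $\widetilde V$.
\end{proof}

\begin{remark}
The zero of $\Phi_0$ is simple, hence so is $t(\eps)$ for small $\eps$. Since $\dd z/\dd t\neq0$, Lemma~\ref{lem:mult} below shows that the eigenvalues just constructed are algebraically simple.
\end{remark}

\subsection{Lieb-Thirring inequalities}
\label{subsec:LT}

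We now fix $V$ and estimate sums over the discrete spectrum of $H+V$. Eigenvalues are always repeated according to their algebraic multiplicity.

\begin{theorem}\label{thm:LT}
Let $m\geq0$ and let $V$ satisfy \eqref{V.def}. Let $\eta>0$ be such that
\begin{equation}\label{eta.cond}
\eta\geq m\qquad\text{and}\qquad\sup_{x\in\R}\int_\R e^{-\eta|x-y|}\|V(y)\|\,\dd y\leq\frac12 .
\end{equation}
Then
\begin{equation}\label{LT}
\sum_{z\in\spd(H+V)}\frac{\dist(z,\sigma(H))}{(\eta+m+|z|)^2}\leq\frac{200}{\eta}\,\|V\|_1 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:eta}
The integral in \eqref{eta.cond} is at most $\min\{\|V\|_1,\eta^{-\frac12}\|V\|_2\}$. The second condition therefore holds if $\|V\|_1\leq\frac12$, and also if $\eta\geq4\|V\|_2^2$.
\end{remark}

To state the inequalities of \cite{CS}, let $\rho_0$ be the solution of $\rho e^{\frac12(\rho+1)^2}=1$ and note that $0<\rho_0<\frac12$. For $m,\tau>0$ put $B:=\rho_0^{-2}(1+m^{-2}\|V\|_2^4)^{2+\tau}$ and
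\[
A_m(V):=\begin{cases}
\min\Big\{\big(1-\|V\|_1e^{\frac12(\|V\|_1+1)^2}\big)^{-1},\,B\Big\}&\text{if }\|V\|_1<\rho_0,\\[1mm]
B&\text{if }\|V\|_1\geq\rho_0.
\end{cases}
\]

\begin{corollary}[{\cite[Thm.~2.4]{CS}}]\label{cor:CS}
Let $V$ satisfy \eqref{V.def}. For $m=0$ and $\|V\|_1\geq1$,
\begin{equation}\label{CS.0}
\sum_{z\in\spd(H+V)}\frac{\dist(z,\sigma(H))}{(1+|z|)^2}\leq600\,(1+\|V\|_2^4)\|V\|_1^2 .
\end{equation}
For $m>0$ and every $\tau>0$,
\begin{equation}\label{CS.m}
\sum_{z\in\spd(H+V)}\frac{\dist(z,\sigma(H))\,|m^2-z^2|^{\frac\tau2}}{(m+|z|)^{2+\tau}}\leq2400\,\frac{A_m(V)}{m}\max\{\|V\|_1,\|V\|_1^2\}.
\end{equation}
\end{corollary}

\begin{proof}
We use Remark~\ref{rem:eta} and the inequality $1+4x\leq3(1+x^2)$. For $m=0$ take $\eta=1+4\|V\|_2^2$. Since $\eta+|z|\leq\eta(1+|z|)$, the sum in \eqref{CS.0} is at most $200\,\eta\|V\|_1$, and \eqref{CS.0} follows.

For $m>0$ we have $\eta+m+|z|\leq2\eta(m+|z|)/m$, so \eqref{LT} gives
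\[
\sum_{z\in\spd(H+V)}\frac{\dist(z,\sigma(H))}{(m+|z|)^2}\leq800\,\frac{\eta}{m^2}\,\|V\|_1 .
\]
This sum dominates the one in \eqref{CS.m}, because $|m^2-z^2|^{\frac12}\leq m+|z|$. If $\|V\|_1\leq\frac12$, take $\eta=m$ and use $A_m(V)\geq1$. Otherwise take $\eta=m+4\|V\|_2^2$; then $\eta/m\leq3B=3A_m(V)$.
\end{proof}

For the proof of Theorem~\ref{thm:LT} we abbreviate
\[
v:=\|V\|_1,\qquad F(z):=D(\kappa(z),W_z),\quad z\in\rho(H).
\]
By Lemma~\ref{lem:D}~ii), $F$ is holomorphic. We first bound it from above and, at suitable points, from below.

\begin{lemma}\label{lem:bounds}
For all $z\in\rho(H)$ we have $\log|F(z)|\leq v(1+2m/|\kappa|)$. If $\kappa(z)=\eta$ with $\eta$ as in \eqref{eta.cond}, then $\log|F(z)|\geq-4v$.
\end{lemma}

\begin{proof}
By \eqref{W.def}, $\|W_z\|_1\leq v\max\{|s|,|s|^{-1}\}\leq v(m+|z|)/|\kappa|$. Since $|z|\leq m+|\kappa|$, the upper bound follows from Lemma~\ref{lem:D}~i).

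Let $\kappa(z)=\eta\geq m$. Then $\Re z=0$, so $|s|=1$ and $\|W_z(x)\|=\|V(x)\|$. The entire function $\lambda\mapsto D(\eta,\lambda W_z)$ has no zero in $|\lambda|<2$. Indeed, at a zero, Lemma~\ref{lem:D}~iii) gives a bounded solution $\phi\neq0$ of $\phi'=(\eta\sigma_1+\lambda W_z)\phi$. Its coordinates $c_\pm$ in the basis $\chi_\pm$ satisfy $|c_\pm'\pm\eta c_\pm|\leq|\lambda|\,\|V\|\,|\phi|$. Integrating $(e^{\pm\eta x}c_\pm)'$ from $\mp\infty$, as in the eigenvalue bounds of \cite{AAD,CLT}, we get
\[
|\phi(x)|\leq|c_+(x)|+|c_-(x)|\leq|\lambda|\int_\R e^{-\eta|x-y|}\|V(y)\|\,|\phi(y)|\,\dd y\leq\frac{|\lambda|}2\|\phi\|_\infty .
\]
This forces $|\lambda|\geq2$.

Consequently $h(\lambda):=2v-\log|D(\eta,\lambda W_z)|$ is harmonic in $|\lambda|<2$. By Lemma~\ref{lem:D}~i), $h\geq0$ there and $h(0)=2v$. Harnack's inequality gives $h(1)\leq3h(0)=6v$, which is the lower bound.
\end{proof}

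The next fact is of a standard type; we include a proof.

\begin{lemma}\label{lem:mult}
If $z_0\in\rho(H)$ is an eigenvalue of $H+V$ of algebraic multiplicity at least $n$, then $F(z)=\BigO(|z-z_0|^n)$ as $z\to z_0$.
\end{lemma}

\begin{proof}
Write $T:=H+V$. For $u\in H^1(\R;\C^2)$ and $z$ near $z_0$, put $\phi:=S^{-1}u$ and $w_\pm:=\det(\phi_\pm,\phi)$. Then $w_\pm(\pm\infty)=0$ and, by \eqref{conj},
\[
w_\pm'=(\Tr W_z)\,w_\pm+\det\big(\phi_\pm,\ \ii S^{-1}\sigma_1(T-z)u\big).
\]
The function $\Tr W_z=-\ii(V_{12}+V_{21})$ is integrable, and $\phi_\pm$ is bounded in $L^2(\R_\pm)$ for $z$ near $z_0$. Integration over $\R_\pm$ therefore gives
\begin{equation}\label{w.est}
|w_\pm(0)|\leq C\|(T-z)u\|_{L^2},
\end{equation}
with $C$ independent of $u$ and $z$. Taking $z=z_0$, we see that every eigenfunction is a multiple of $S\phi_+$. Thus the eigenspace is one-dimensional, and there is a Jordan chain $u_0,\dots,u_{n-1}$, with $(T-z_0)u_0=0$, $u_0(0)\neq0$ and $(T-z_0)u_j=u_{j-1}$.

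Now take $u:=\sum_{j<n}(z-z_0)^ju_j$, so that $(T-z)u=-(z-z_0)^nu_{n-1}$. By Cramer's rule and \eqref{w.est},
\[
F(z)\phi(0)=w_+(0)\phi_-(0)-w_-(0)\phi_+(0)=\BigO(|z-z_0|^n).
\]
The claim follows since $\phi(0)$ has a non-zero limit as $z\to z_0$.
\end{proof}

We use the Blaschke inequality in the following form. Let $g$ be holomorphic with $|g|\leq1$ in $\Re\xi>0$. Let $\xi_j$ be zeros of $g$, each repeated at most as often as its order, and let $\xi_0>0$ with $g(\xi_0)\neq0$. Then
\begin{equation}\label{Blaschke}
\sum_j\frac{2\xi_0\Re\xi_j}{|\xi_j+\xi_0|^2}\leq\sum_j\log\Big|\frac{\xi_j+\xi_0}{\xi_j-\xi_0}\Big|\leq-\log|g(\xi_0)| .
\end{equation}
The first inequality is $(1-r^2)/2\leq-\log r$. The second follows by dividing $g$ by finitely many Blaschke factors and applying the maximum principle.

\begin{proof}[Proof of Theorem~\ref{thm:LT}]
Only eigenvalues in $\rho(H)$ contribute to \eqref{LT}. Denote them by $z_j$ and put
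\[
\kappa_j:=\kappa(z_j),\qquad\theta_j:=\frac{|\kappa_j|}{m+|z_j|}\in(0,1].
\]
The even function $F(z)F(-z)$ is a holomorphic function of $z^2=m^2-\kappa^2$, so it defines a holomorphic function $G(\kappa)$ in $\Re\kappa>0$. The order of $G$ at $\kappa(z)$ is the sum of the orders of $F$ at $z$ and $-z$ if $z\neq0$, and the order of $F$ at $0$ if $z=0$. By Lemma~\ref{lem:mult}, the $\kappa_j$ are thus zeros of $G$, each repeated at most as often as its order. By Lemma~\ref{lem:bounds},
\begin{equation}\label{G.est}
\log|G(\kappa)|\leq2v+\frac{4mv}{|\kappa|},\qquad\log|G(\eta)|\geq-8v .
\end{equation}

Fix $t\in(0,1)$ and set $\delta:=tm/2$. The map $\xi(\kappa):=\kappa-\delta^2/\kappa$ takes $\Omega:=\{\kappa:\Re\kappa>0,\ |\kappa|>\delta\}$ conformally onto the right half-plane; for $m=0$ it is the identity. On $\Omega$ we have $m/|\kappa|\leq2/t$ and $|m/\kappa|^{\frac12}\leq\sqrt2\,\Re(m/\kappa)^{\frac12}$, hence $m/|\kappa|\leq2t^{-\frac12}\Re(m/\kappa)^{\frac12}$. By \eqref{G.est} and $\eta\geq m$, the function
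\[
g(\kappa):=G(\kappa)\exp\big(-2v-8v\,t^{-\frac12}(m/\kappa)^{\frac12}\big)
\]
satisfies $|g|\leq1$ on $\Omega$ and $-\log|g(\eta)|\leq18\,v\,t^{-\frac12}$.

If $\theta_j>t$, then $|\kappa_j|>2\delta$. Since also $\eta\geq2\delta$, we have $\Re\xi(\kappa_j)\geq\frac34\Re\kappa_j$, $\xi(\eta)\geq\frac34\eta$ and
\[
|\xi(\kappa_j)+\xi(\eta)|=|\kappa_j+\eta|\,\Big|1-\frac{\delta^2}{\kappa_j\eta}\Big|\leq\frac54\,(\eta+m+|z_j|).
\]
Applying \eqref{Blaschke} to $g\circ\xi^{-1}$ at the point $\xi(\eta)$ yields
\[
\sum_{j:\,\theta_j>t}\frac{\eta\Re\kappa_j}{(\eta+m+|z_j|)^2}\leq25\,v\,t^{-\frac12}.
\]
We integrate over $t\in(0,1)$ and obtain
\begin{equation}\label{theta.sum}
\sum_j\frac{\theta_j\Re\kappa_j}{(\eta+m+|z_j|)^2}\leq\frac{50\,v}{\eta}.
\end{equation}

Finally, with $E:=(m^2+(\Im\kappa_j)^2)^{\frac12}$, both $\pm E$ lie in $\sigma(H)$ and
\[
|E-z_j|\,|E+z_j|=\Re\kappa_j\,|\Re\kappa_j+2\ii\Im\kappa_j|\leq2|\kappa_j|\Re\kappa_j .
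\]
The larger factor on the left is at least $\max\{E,|z_j|\}\geq(m+|z_j|)/2$. Hence $\dist(z_j,\sigma(H))\leq4\theta_j\Re\kappa_j$, and \eqref{LT} follows from \eqref{theta.sum}.
\end{proof}

\end{document}
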